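# The sharp condition for continuation from an infinite potential well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch and Parnet proved that an isolated solution with nontrivial critical groups of a nonlinear Schrödinger equation in an infinite well persists in all sufficiently deep finite wells. They assumed subcritical growth and a condition that pushes the essential spectrum to $+\infty$. We show that it suffices for the essential spectrum to be positive at one depth, and that for bounded wells this condition is also necessary. We allow critical growth, arbitrary growth for bounded solutions, arbitrary measurable wells, and compact sets of solutions in place of isolated ones.

## 1. Introduction

Consider
$$-\Delta u+(a_0(x)+\lambda a(x))u=f(x,u)\quad\text{in }\mathbb R^N,\tag{$S_\lambda$}$$
where $N\ge1$ and $a\ge0$. As $\lambda\to\infty$ one obtains a Dirichlet problem $(S_\infty)$ in the well $\{a=0\}$. We ask when a prescribed solution of $(S_\infty)$ is a limit of solutions of $(S_\lambda)$.

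### 1.1 Previous results

The study of $(S_\lambda)$ goes back to [BW, BPW]. Most later work constructs particular solutions under global assumptions on $f$. Examples are multi-bump solutions [DT], branches of one-signed solutions [SZ], and low-energy solutions at critical growth [ClD]. Recent results of this kind for related nonlocal equations are in [SS, TZ]. In dimension one, Sato and Tanaka [ST] prescribed the limit.

To my knowledge, the most general result with a prescribed limit remains that of Bartsch and Parnet [BP]. They take $a_0,a$ locally bounded, $a_0$ bounded below, and a well with Lipschitz boundary. They also assume:

- $(V_3)$ For some $R_j\to\infty$, the bottom $\mu_j(\lambda)$ of the Neumann spectrum of $-\Delta+a_0+\lambda a$ on $\{|x|_\infty>R_j\}$ satisfies $\lim_{\lambda\to\infty}\liminf_j\mu_j(\lambda)=\infty$.
- $(f_1)$ $|f(x,t)|\le C(|t|^{q-1}+|t|^{p-1})$ with $2<q<p<2^*$.

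Their main result, Theorem 2.1, says that every isolated solution of $(S_\infty)$ with nontrivial critical groups persists. For a solution of nonzero index they obtain a connected branch, provided that either the form domain embeds compactly in $L^2$ or $f$ is differentiable with corresponding growth bounds (Theorems 2.3 and 2.4). Nondegenerate solutions give $C^1$ branches (Theorem 2.5).

### 1.2 Setting

Throughout, we assume only
$$a_0,a\in L^1_{\rm loc}(\mathbb R^N),\qquad a\ge0,\qquad a_0\ge1-b\ \text{ for some constant } b\ge1.$$
Write $|\cdot|_s$ for the $L^s$ norm, and put
$$\|u\|_E^2=\int|\nabla u|^2+(a_0+b+a)u^2,$$
$$E=\{u\in H^1(\mathbb R^N):\|u\|_E<\infty\},\qquad E_\infty=\{u\in E:au=0\}.$$
For a bounded Lipschitz well $\Omega$ and locally bounded $a_0$, we have $E_\infty=H^1_0(\Omega)$.

For $\lambda>0$, let $H_\lambda$ be the self-adjoint operator of the closed form
$$q_\lambda(u)=\int|\nabla u|^2+(a_0+\lambda a)u^2,\qquad u\in E.$$
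Let $H_\infty$ be the operator of its restriction to $E_\infty$, acting in the $L^2$ closure of $E_\infty$. Define
$$\Sigma=\sup_{0<\lambda<\infty}\ \inf\sigma_{\rm ess}(H_\lambda)\in(-\infty,\infty].$$
By Neumann bracketing, $(V_3)$ implies $\Sigma=\infty$.

A Carathéodory function $f$ is **admissible** if:

- (F1) $|f(x,t)|\le C(|t|+|t|^{p-1})$ for some $2<p<\infty$, with $p\le 2^*=2N/(N-2)$ if $N\ge3$.
- (F2) For every $\varepsilon>0$ there are $R,\delta>0$ such that $f(x,t)t\le\varepsilon t^2$ for $|x|\ge R$ and $|t|\le\delta$.

Condition $(f_1)$ implies both. With $F(x,t)=\int_0^tf(x,s)\,ds$, put
$$J_\lambda(u)=\tfrac12q_\lambda(u)-\int F(x,u),\qquad J_\infty=J_\lambda|_{E_\infty}.$$
These functionals are $C^1$, and solutions of $(S_\lambda)$ and $(S_\infty)$ are by definition their critical points. As usual, Kato's inequality and the Brezis–Kato argument show that solutions of $(S_\lambda)$ tend to zero at infinity.

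A solution $u_\infty$ of $(S_\infty)$ **persists** if there are solutions $u_\lambda$ of $(S_\lambda)$, for all large $\lambda$, with $u_\lambda\to u_\infty$ in $E$.

An **isolated critical set** is a nonempty compact set $Z$ of critical points of $J_\infty$, all at one level, with a neighbourhood containing no other critical point. Its critical groups $C_*(J_\infty,Z)$ are the homology groups of a Gromoll–Meyer pair [Ch, CG]. An explicit pair is given in §3. For a single point these are the usual critical groups. Coefficients are taken in a field whenever dimensions occur.

### 1.3 New results

**Theorem 1 (continuation).** Let $\Sigma>0$, let $f$ be admissible, and let $Z$ be an isolated critical set. There are a neighbourhood $U$ of $Z$ in $E$ and $\Lambda>0$ such that the sets $Z_\lambda$ of solutions of $(S_\lambda)$ in $U$, for $\lambda\ge\Lambda$, have the following properties.

(a) If $\lambda_n\to\infty$ and $u_n\in Z_{\lambda_n}$, then $\operatorname{dist}_E(u_n,Z)\to0$ and $\lambda_n\int au_n^2\to0$.

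(b) If $C_*(J_\infty,Z)\ne0$, then $Z_\lambda\ne\emptyset$. Moreover, whenever $Z_\lambda$ is finite,
$$\sum_{u\in Z_\lambda}\dim C_k(J_\lambda,u)\ge\dim C_k(J_\infty,Z)\quad\text{for all }k.$$

(c) If $Z=\{u_\infty\}$ and $\sum_k(-1)^k\dim C_k(J_\infty,u_\infty)\ne0$, then $\{(\lambda,u):u\in Z_\lambda\}$ contains a connected set covering $[\Lambda,\infty)$.

(d) Suppose the $J_\lambda$ are $C^2$. If $Z$ is a smooth closed connected nondegenerate critical manifold of $\mathbb Z_2$ cup-length $\ell$, then $Z_\lambda$ has at least $\ell+1$ elements. If $Z$ is a nondegenerate critical point, then $Z_\lambda=\{u_\lambda\}$, the solution $u_\lambda$ is nondegenerate, and $\lambda\mapsto u_\lambda$ is $C^1$.

The sum in (c) is the index of $u_\infty$, so Theorem 1 contains all four results of [BP] listed above. It goes further in several ways:

- If $\operatorname{ess\,inf}a_0>0$, it applies to every nonnegative $a\in L^1_{\rm loc}$. The barrier may decay at infinity, and the well may be rough or unbounded.
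- The critical exponent is allowed, with no restriction on the energy of $Z$.
- Connected branches require neither a compact embedding nor differentiability of $f$.
- Non-isolated solutions are allowed. For example, nonradial solutions of a rotationally invariant limit problem with $N\ge 2$ are never isolated.

For bounded solutions no growth condition is needed. Let $f_M(x,t)=f(x,\max\{-M,\min\{t,M\}\})$.

**Theorem 2 (arbitrary growth).** Let $\Sigma>0$. Let $f$ be a Carathéodory function satisfying (F2) and, for every $M$, a bound $|f(x,t)|\le C_M|t|$ for $|t|\le M$. Let $Z\subset E_\infty$ be a nonempty compact set of weak solutions of $(S_\infty)$ of equal energy, with $m=\sup_Z|u|_\infty<\infty$. Fix $M>m$, and suppose that some neighbourhood of $Z$ contains no other solution with $|u|_\infty\le M$.

Then $f_M$ is admissible, $Z$ is an isolated critical set for $f_M$, and the sets given by Theorem 1 for $f_M$ satisfy
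$$\limsup_{\lambda\to\infty}\ \sup_{u\in Z_\lambda}|u|_\infty\le m.$$
In particular, for large $\lambda$ they consist of solutions of the original equation.

The next result shows that the condition $\Sigma>0$ cannot be weakened.

**Theorem 3 (necessity).** Let $a_0,a$ be locally bounded, let $a=0$ on an open ball $B_0$, and let $\inf\sigma_{\rm ess}(H_\infty)>0$. The last condition is automatic for a bounded well.

(a) If $\Sigma\le0$, there is an admissible nonlinearity
$$f(x,t)=h(x)t+\phi(x)\psi(t),\qquad h\in C_0(\mathbb R^N),\quad\phi\in C_c^\infty(B_0),\quad\psi\in C_c^\infty(\mathbb R\setminus\{0\}),$$
for which $(S_\infty)$ has a nondegenerate solution of finite Morse index that does not persist. Here $C_0$ denotes the continuous functions vanishing at infinity.

(b) If $\Sigma<0$, $0\notin\sigma(H_\infty)$, and $1/a$ is locally bounded outside some ball, one can take $h=0$. Then $f$ is smooth, compactly supported, and satisfies $(f_1)$.

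A nondegenerate solution of finite Morse index is isolated and has nontrivial critical groups. Theorems 1 and 3 therefore give:

**Corollary.** Let $a_0,a$ be locally bounded, and let $\{a=0\}$ be bounded and contain a ball. The following are equivalent:

1. For every admissible $f$, every isolated solution of $(S_\infty)$ with nontrivial critical groups persists.
2. $\inf\sigma_{\rm ess}(-\Delta+a_0+\lambda a)>0$ for some $\lambda>0$.

Under its additional hypotheses, Theorem 3(b) shows that the threshold remains $\Sigma=0$ in the smaller class $(f_1)$. For that smaller class I make no claim at $\Sigma=0$ itself.

**Method.** The proof in [BP] uses uniform convergence of gradients near $u_\infty$, which is unavailable here. We instead change variables to obtain a family on one fixed space. We then glue its members to the limit functional with a cut-off that is almost insensitive to weakly null sequences.

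The use of a local $(S)_+$ property at critical growth follows [CD], and Lemma 4 uses the Brezis–Lieb device [BL]. Necessity combines Baire's theorem, unique continuation and the Birman–Schwinger principle. It is related to the eigenvalue crossings in spectral gaps studied in [DH].

## 2. Local compactness

In §§2–3, $\Sigma>0$ and $f$ is admissible. Choose $\lambda_0$ and $\nu$ with $0<\nu<\inf\sigma_{\rm ess}(H_{\lambda_0})$. The spectral projection $\Pi=1_{(-\infty,\nu]}(H_{\lambda_0})$ has finite rank. Put
$$\|u\|^2=q_{\lambda_0}(u)+(\nu+b)|\Pi u|_2^2.$$
Then $\|u\|^2\ge\nu|u|_2^2$, so this is a Hilbert norm equivalent to $\|\cdot\|_E$. We use it throughout §§2–3. We have
$$J_\lambda(u)=\tfrac12\|u\|^2+\tfrac12(\lambda-\lambda_0)\langle Au,u\rangle-K(u),$$
where
$$\langle Au,v\rangle=\int auv,\qquad K(u)=\tfrac12(\nu+b)|\Pi u|_2^2+\int F(x,u).$$
The operator $A$ is bounded, self-adjoint and nonnegative, with kernel $E_\infty$. The derivative $K'$ is continuous and bounded on bounded sets.

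**Lemma 4.** There are $d_0,C_1>0$ such that, if $u_n\rightharpoonup u$ in $E$ and $d=\limsup\|u_n-u\|\le d_0$, then
$$\limsup K'(u_n)[u_n-u]\le\tfrac12d^2,\qquad\limsup|K(u_n)-K(u)|\le C_1d^2.$$

*Proof.* Fix $0<\varepsilon<1$. By (F1) and (F2), there is a ball $B$ such that
$$f(x,t)t\le\varepsilon t^2+C_\varepsilon(1_Bt^2+|t|^p).$$
Write $f(x,s+w)w=f(x,s+w)(s+w)-f(x,s+w)s$. Young's inequality gives, with a new $C_\varepsilon$,
$$f(x,s+w)w-3\varepsilon w^2-C_\varepsilon(1_Bw^2+|w|^p)\le C_\varepsilon(s^2+|s|^p).$$
By (F1), also
$$|F(x,s+w)-F(x,s)|-C(w^2+|w|^p)\le C(s^2+|s|^p).$$

Pass to a subsequence realizing the upper limit in question, with $w_n=u_n-u\to0$ almost everywhere. Substitute $s=u(x)$ and $w=w_n(x)$. Both left sides tend to zero almost everywhere and are bounded above by a fixed integrable function. By Fatou's lemma their integrals have upper limit at most zero.

Since $w_n\to0$ in $L^2(B)$ and $\Pi w_n\to0$, the Sobolev inequality yields
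$$\limsup K'(u_n)[w_n]\le\frac{3\varepsilon}{\nu}d^2+C'_\varepsilon d^p,\qquad\limsup|K(u_n)-K(u)|\le C'(d^2+d^p).$$
Choose $\varepsilon\le\nu/12$, and then $d_0$ small. ∎

Let $P$ be the orthogonal projection onto $E_\infty$, and define
$$T_\lambda=(I+(\lambda-\lambda_0)A)^{-1/2},\qquad T_\infty=P.$$
These are self-adjoint contractions equal to the identity on $E_\infty$. By the spectral theorem, $\lambda\mapsto T_\lambda$ is strongly continuous on $[\lambda_0,\infty]$. Put
$$\Phi_\lambda(v)=\tfrac12\|v\|^2-K(T_\lambda v).$$
Then
$$\Phi_\lambda=J_\lambda\circ T_\lambda\quad(\lambda<\infty),\qquad\Phi_\infty(v)=J_\infty(Pv)+\tfrac12\|v-Pv\|^2.\tag{1}$$
The gradient $\nabla\Phi_\lambda(v)=v-T_\lambda\nabla K(T_\lambda v)$ is jointly continuous on $[\lambda_0,\infty]\times E$. It is bounded for bounded $v$, uniformly in $\lambda$.

**Lemma 5.** Let $\lambda_n\to\lambda$ in $[\lambda_0,\infty]$, $v_n\rightharpoonup v$, and $\|v_n-v\|\to d\le d_0$. Then
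$$\liminf\Phi'_{\lambda_n}(v_n)[v_n-v]\ge\tfrac12d^2.$$
If $\lambda=\infty$, then also $\limsup|\Phi_{\lambda_n}(v_n)-\Phi_\infty(v_n)|\le2C_1d^2$.

*Proof.* Put $u_n=T_{\lambda_n}v_n$ and $u=T_\lambda v$. Then $u_n-u=T_{\lambda_n}(v_n-v)+o(1)$ in norm. Hence $u_n\rightharpoonup u$ and $\limsup\|u_n-u\|\le d$. Moreover,
$$\Phi'_{\lambda_n}(v_n)[v_n-v]=d^2-K'(u_n)[u_n-u]+o(1).$$
Lemma 4 gives the first claim. For the second, use Lemma 4 to compare both $K(T_{\lambda_n}v_n)$ and $K(Pv_n)$ with $K(Pv)$. ∎

## 3. Proof of Theorem 1

Let $c$ be the level of $Z$. Put $\delta(v)=\operatorname{dist}(v,Z)$ and $N_s=\{v\in E:\delta(v)\le s\}$. Fix $0<r\le d_0$ such that $N_r$ contains no critical point of $J_\infty$ outside $Z$. By (1), the same holds for $\Phi_\infty$. If $Z$ is a smooth manifold, take $r$ so small that $N_r$ lies in a tubular neighbourhood. Set $U=N_r$.

Every sequence in $N_r$ has a subsequence with
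$$v_n\rightharpoonup v\in N_r,\qquad\|v_n-v\|\to d\le r.\tag{2}$$
Indeed, write $v_n=z_n+e_n$ with $z_n\in Z$ and $\|e_n\|\le r$. Along a subsequence, $z_n$ converges, $e_n\rightharpoonup e$, and $\|e_n-e\|^2=\|e_n\|^2-\|e\|^2+o(1)$.

Lemma 5 now gives the following compactness property.

**(C)** If $\lambda_n\to\lambda\in[\lambda_0,\infty]$, $v_n\in N_r$ and $\nabla\Phi_{\lambda_n}(v_n)\to0$, then a subsequence converges strongly to a critical point of $\Phi_\lambda$.

### Step 1. Proof of (a)

Let $u_n\in Z_{\lambda_n}$ and $\mu_n=\lambda_n-\lambda_0\to\infty$. Pass to a subsequence as in (2), with weak limit $u$. Testing the equation with $u_n$ shows that $\mu_n\langle Au_n,u_n\rangle$ is bounded. Hence $u\in E_\infty$.

Testing with $u_n-u$ and using Lemma 4 gives
$$d^2+\limsup\mu_n\langle Au_n,u_n\rangle\le\tfrac12d^2.$$
Thus $u_n\to u$ and $\lambda_n\int au_n^2\to0$. Testing with elements of $E_\infty$ shows that $u$ is critical for $J_\infty$, so $u\in Z$. This proves (a).

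For $z\in Z$ we have
$$\|T_\lambda^{-1}u-z\|^2=\|u-z\|^2+(\lambda-\lambda_0)\langle Au,u\rangle.$$
Together with (a), this shows that for large $\lambda$ the isomorphism $T_\lambda$ maps the critical points of $\Phi_\lambda$ in $N_r$ bijectively onto $Z_\lambda$. These critical points approach $Z$ uniformly as $\lambda\to\infty$.

### Step 2. A fixed pair of sets

By (C), there is $\gamma>0$ with $\|\nabla\Phi_\infty\|\ge\gamma$ on $\{r/2\le\delta\le r\}$. Fix $0<\varepsilon<\gamma r/8$. Put $\zeta=\min\{1,2-2\delta/r\}$ and
$$X=\{v\in N_r:\Phi_\infty(v)\le c-\varepsilon+2\varepsilon\zeta(v)\},\qquad X_-=\{v\in N_r:\Phi_\infty(v)\le c-\varepsilon\}.$$
The $\Phi_\lambda$ equal $c$ on $Z$ and are uniformly Lipschitz on bounded sets. We can therefore fix $0<\rho<r/4$ such that $|\Phi_\lambda-c|\le\varepsilon/2$ on $N_\rho$ for all $\lambda\in[\lambda_0,\infty]$.

Call $G\in C^1(E)$ *adapted* if $G=\Phi_\infty$ outside $N_\rho$, $|G-c|\le\varepsilon/2$ on $N_\rho$, and $G$ satisfies the Palais–Smale condition on $N_r$. For example, $\Phi_\infty$ is adapted.

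Replacing $\Phi_\infty$ by an adapted $G$ does not change $X$ or $X_-$. These sets are the sublevels of $G|_X$ at $c+\varepsilon$ and $c-\varepsilon$. All critical points of $G$ in $N_r$ lie in $N_\rho$, hence in the interior of $X\setminus X_-$.

Let $V$ be a pseudo-gradient field with $\|V\|\le1$ and $G'[V]\ge\frac12\|G'\|$. Along trajectories of $-V$ in $N_r$, the function $G-2\varepsilon\zeta$ is nonincreasing. Indeed, $\zeta=1$ where $\delta<r/2$, and elsewhere the derivative is almost everywhere at most $-\gamma/2+4\varepsilon/r<0$. Also $X\cap\{\delta=r\}\subset X_-$.

Consequently, trajectories starting in $X$ remain in $X$ until they reach $X_-$. The usual deformation lemmas thus apply to the sublevels of $G|_X$ between $c-\varepsilon$ and $c+\varepsilon$. We use their standard consequences [Ch, Chapters I–II]:

- (M1) If $G$ has no critical point in $X$, then $H_*(X,X_-)=0$. If it has exactly one, its critical groups are $H_*(X,X_-)$.
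- (M2) If it has finitely many, then $\sum_v\dim C_k(G,v)\ge\dim H_k(X,X_-)$ for every $k$.
- (M3) If $\xi\smile\alpha_1\smile\dots\smile\alpha_\ell\ne0$, where $\xi\in H^*(X,X_-)$ and the $\alpha_i\in H^*(X)$ have positive degree, then $G$ has at least $\ell+1$ critical points in $X$.

The same discussion applies to $J_\infty$ on $E_\infty$. After excising the part below level $c-\varepsilon$, the pair $(X\cap E_\infty,X_-\cap E_\infty)$ is a Gromoll–Meyer pair for $Z$.

The maps $v\mapsto Pv+t(v-Pv)$, $0\le t\le1$, increase neither $\Phi_\infty$ nor $\delta$. They therefore deform $(X,X_-)$ onto that pair, and
$$H_*(X,X_-)\cong C_*(J_\infty,Z).\tag{3}$$

### Step 3. The cut-off

**Lemma 6.** For every $\eta>0$ there are $\rho'>0$ and $\chi\in C^1(E,[0,1])$, with bounded gradient, such that $\chi=1$ on $N_{\rho'}$, $\chi=0$ outside $N_\rho$, and
$$\limsup|\chi'(v_n)[v_n-v]|\le\eta\quad\text{whenever }v_n\rightharpoonup v.$$

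*Proof.* Since $\int_0^1ds/s=\infty$, there are $0<\rho'<\rho/8$ and a smooth $\theta:[0,\infty)\to[0,1]$ with
$$\theta=1\text{ on }[0,2\rho'],\qquad\theta=0\text{ on }[\rho/4,\infty),\qquad|s\theta'(s)|\le\eta.$$
By compactness of $Z$, there is a finite-rank orthogonal projection $\pi$ with $\|z-\pi z\|\le\rho'$ on $Z$. Choose $\beta\in C_c^\infty(\pi E,[0,1])$ equal to $1$ within distance $\rho'$ of $\pi Z$, and equal to $0$ at distance at least $\rho/4$. Then
$$\chi(v)=\beta(\pi v)\,\theta(\|v-\pi v\|)$$
has bounded gradient, equals $1$ on $N_{\rho'}$, and vanishes outside $N_\rho$.

Let $v_n\rightharpoonup v$, and put $y_n=v_n-\pi v_n$ and $y=v-\pi v$. Since $\pi(v_n-v)\to0$ and $\theta'(s)/s$ is bounded,
$$\chi'(v_n)[v_n-v]=\beta(\pi v_n)\frac{\theta'(\|y_n\|)}{\|y_n\|}\bigl(\|y_n\|^2-\|y\|^2\bigr)+o(1).$$
As $\|y\|\le\liminf\|y_n\|$, the modulus is at most $\|y_n\|\,|\theta'(\|y_n\|)|+o(1)\le\eta+o(1)$. ∎

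### Step 4. Gluing, and proof of (b)

Take $\eta=1/(8C_1)$ and define
$$G_\lambda=\chi\Phi_\lambda+(1-\chi)\Phi_\infty.$$
We claim that, for all large $\lambda$, $\|\nabla G_\lambda\|$ is bounded away from zero on $\{\rho'/2\le\delta\le r\}$.

Otherwise there are $\lambda_n\to\infty$ and points $v_n$ in this set with $\nabla G_{\lambda_n}(v_n)\to0$. We may assume (2). We have
$$G_\lambda'=\chi\Phi_\lambda'+(1-\chi)\Phi_\infty'+(\Phi_\lambda-\Phi_\infty)\chi'.$$
Lemmas 5 and 6 give
$$0=\lim G'_{\lambda_n}(v_n)[v_n-v]\ge\tfrac12d^2-2C_1\eta d^2=\tfrac14d^2.$$
So $v_n\to v$. Passing to the limit gives $\nabla\Phi_\infty(v)=0$ with $\rho'/2\le\delta(v)\le r$, a contradiction. This proves the claim.

On $N_{\rho'}$ we have $G_\lambda=\Phi_\lambda$. The claim and (C) therefore show that $G_\lambda$ is adapted for large $\lambda$. By Step 1, $T_\lambda$ maps its critical points in $X$ bijectively onto $Z_\lambda$, preserving critical groups. Now (b) follows from (3), (M1) and (M2).

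### Step 5. Proof of (c)

Here $N_r$ is a ball. By Lemma 5, the bounded continuous homotopy $\nabla\Phi_\lambda$, $\lambda\in[\Lambda,\infty]$, is of class $(S)_+$ on $N_r$. This means that $\lambda_n\to\lambda$, $v_n\rightharpoonup v$ and $\limsup\Phi'_{\lambda_n}(v_n)[v_n-v]\le0$ together imply $v_n\to v$. The degree for such maps is additive and homotopy invariant [Br].

For $\Lambda$ large, the zero set $\mathcal Z\subset[\Lambda,\infty]\times N_r$ is compact and avoids the boundary of the ball. Its only point with $\lambda=\infty$ is $e=(\infty,u_\infty)$.

By [CD], an isolated critical point of a functional whose derivative is continuous and locally of class $(S)_+$ has critical groups of finite type, and the local degree is their Euler characteristic. By (M1) and (3), the degree of $\nabla\Phi_\infty$ on the ball is thus the nonzero sum in (c). The Leray–Schauder continuation argument gives a continuum $\mathcal C\subset\mathcal Z$ containing $e$ and a point $e'$ with $\lambda=\Lambda$.

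By the boundary bumping theorem [Na, Chapter V], each component of a continuum with one point removed has that point in its closure. Hence the component of $e'$ in $\mathcal C\setminus\{e\}$ covers $[\Lambda,\infty)$. Its image under $(\lambda,v)\mapsto(\lambda,T_\lambda v)$ is the required set.

### Step 6. Proof of (d)

Apply Lemma 4 to $u+tw_n$, divide by $t^2$, and let $t\downarrow0$. This gives
$$\limsup K''(u)[w_n,w_n]\le\tfrac12\quad\text{if }w_n\rightharpoonup0,\ \|w_n\|\le1.\tag{4}$$
In particular, every critical point of $J_\infty$ has finite Morse index.

For a nondegenerate critical manifold, the tubular retraction extends cohomology classes of $Z$ to $X$. By Morse–Bott theory and the Thom isomorphism for the negative bundle, $H^*(X,X_-;\mathbb Z_2)$ is a free module of rank one over $H^*(Z;\mathbb Z_2)$. Applying (M3) to $G_\lambda$ gives $\ell+1$ solutions.

Now let $Z=\{u_\infty\}$ be nondegenerate. The Hessian of $\Phi_\lambda$ is
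$$M_\lambda(v)=I-T_\lambda K''(T_\lambda v)T_\lambda.$$
Suppose that $\lambda_n\to\infty$, $\|w_n\|=1$ and $M_{\lambda_n}(u_\infty)w_n\to0$. Any weak limit $w$ satisfies $w=PK''(u_\infty)Pw$, so $w=0$. Pairing with $w_n$ and applying (4) to $T_{\lambda_n}w_n$ gives $1\le\frac12$, which is absurd.

Thus the self-adjoint operators $M_\lambda(u_\infty)$ have uniformly bounded inverses for large $\lambda$. Moreover, $M_\lambda(v)\to M_\lambda(u_\infty)$ in norm as $v\to u_\infty$, uniformly in $\lambda$. Hence $\nabla\Phi_\lambda$ is injective, with invertible derivative, on a fixed ball about $u_\infty$.

By Step 1 and (b), $Z_\lambda$ consists of one nondegenerate solution for large $\lambda$. The implicit function theorem gives $C^1$ dependence on $\lambda$. ∎

## 4. Proof of Theorem 2

Since $|f_M(x,t)|\le C_M|t|$ for all $t$, the function $f_M$ is admissible. Fix $M'\in(m,M]$. It suffices to prove the following claim.

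*There is $\delta>0$, independent of $\lambda\in(0,\infty]$, such that every solution $u$ of the truncated problem with $\operatorname{dist}_{L^2}(u,Z)\le\delta$ satisfies $|u|\le M'$.*

For $\lambda=\infty$ the claim shows that $Z$ is isolated. For finite $\lambda$, together with Theorem 1(a), it gives the stated bound.

We use De Giorgi's iteration. Put
$$k_j=M'-2^{-j}(M'-m),\qquad w_j=(u-k_j)^+,\qquad Y_j=|w_j|_2^2.$$
Then $Y_0\le\delta^2$. Each $w_j$ belongs to $E$, and to $E_\infty$ if $\lambda=\infty$.

On $\{w_{j+1}>0\}$ we have $w_j\ge2^{-j-1}(M'-m)$. So this set has measure at most $C4^jY_j$, and on it $u\le C2^jw_j$. Test the equation with $w_{j+1}$. Since $a_0+b\ge1$ and $a\ge0$,
$$\|w_{j+1}\|_{H^1}^2\le(C_M+b)\int uw_{j+1}\le C2^jY_j.$$
Choose $2<s<\infty$ with $H^1\subset L^s$, and put $\alpha=1-2/s$. The Hölder and Sobolev inequalities give
$$Y_{j+1}\le C8^jY_j^{1+\alpha},$$
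with $C$ independent of $\lambda$ and $u$. If $\delta$ is small, then $Y_j\to0$, so $u\le M'$. The same argument applies to $-u$. ∎

## 5. Proof of Theorem 3

### 5.1 Two linear lemmas

**Lemma 7.** Let $\Theta$ be self-adjoint, $g$ a vector, and $I$ a compact interval. Suppose that for each $z\in I$ there is $u\in D(\Theta)$ with $\|u\|\le n$ and $\|(\Theta-z)u-g\|\le e$. Then, for every integer $k\ge1$,
$$\|1_I(\Theta)g\|^2\le k\,(n|I|/k+e)^2.$$

*Proof.* Divide $I$ into $k$ disjoint intervals $I_j$ of equal length. Taking $z\in I_j$ gives $\|1_{I_j}(\Theta)g\|\le n|I|/k+e$. Sum the squares. ∎

**Lemma 8.** Let $W_1,W_2\in L^\infty_{\rm loc}(\mathbb R^N)$ and $M>0$. Suppose that $v_j\in L^2_{\rm loc}$, $j\ge0$, satisfy
$$(-\Delta+W_1)v_j=W_2v_{j+1},\qquad|v_j|_{L^2(B)}\le C_BM^j\ \text{ for every ball }B.$$
If all $v_j$ vanish on one ball $\omega$, they vanish identically.

*Proof.* By interior estimates, $\mathbf v=((2M)^{-j}v_j)_{j\ge0}$ belongs to $H^2_{\rm loc}(\mathbb R^N;\ell^2)$. On each ball it satisfies $|\Delta\mathbf v|\le C|\mathbf v|$. The classical proof of unique continuation applies to $\mathbf v$, as follows.

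Take $\omega=\{|x|<2r_1\}$ and any large $R$. For $\vartheta=e^{-\mu|x|^2}$ with $\mu$ large, Carleman's inequality [Hö, Chapter VIII] gives
$$\tau^3\int e^{2\tau\vartheta}w^2\le C\int e^{2\tau\vartheta}|\Delta w|^2$$
for all large $\tau$ and all $w\in H^2$ supported in $\{r_1\le|x|\le R+1\}$.

Apply this to the components of $\xi\mathbf v$, where $\xi\in C_c^\infty(B_{R+1})$ equals $1$ on $B_R$. Sum over the components and absorb the term containing $\xi\Delta\mathbf v$. The remaining terms on the right are supported in $\{|x|\ge R\}$. Since $\vartheta$ is radially decreasing, letting $\tau\to\infty$ gives $\mathbf v=0$ on $B_R$. ∎

### 5.2 A family of nondegenerate solutions

Let $Y=C_0(\mathbb R^N)$ in case (a), and $Y=\{0\}$ in case (b). For $h\in Y$, let $\mathcal L_h:E_\infty\to E_\infty^*$ be the operator of the form $q_\lambda(u)-\int hu^2$ on $E_\infty$.

The form $\int hu^2$ is compact on $E$, and $\inf\sigma_{\rm ess}(H_\infty)>0$. Hence $\mathcal L_h$ is a compact perturbation of a coercive operator. It is Fredholm of index zero and has finite Morse index.

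Choose $h_*\in Y$ such that $\mathcal L_{h_*}$ is invertible. In case (b), take $h_*=0$. In case (a), take $h_*=se^{-|x|^2}$ for a suitable real $s$. Such an $s$ exists by the analytic Fredholm theorem, because taking imaginary parts shows that the complexified operator is injective for nonreal $s$. Put $\Gamma=\mathcal L_{h_*}^{-1}$.

By interior elliptic estimates, $\mathcal L_h^{-1}\phi$ is continuous on $B_0$ when $\phi\in L^{N+1}(B_0)$. It depends continuously, locally uniformly in $B_0$, on $\phi$ and on $h$ near $h_*$.

**Claim.** There is a nonzero $\phi_*\in C_c^\infty(B_0)$ such that $\Gamma\phi_*$ has no zero on $D=\operatorname{supp}\phi_*$.

To prove this, fix a ball $B'\Subset B_0$. The quadratic form $Q(\phi)=\int\phi\,\Gamma\phi$ is not identically zero on $L^\infty(B')$. Otherwise polarization would give $\Gamma\phi=0$ on $B'$ for all such $\phi$, whereas $\Gamma(-\Delta+a_0-h_*)\varphi=\varphi$ for $\varphi\in C_c^\infty(B')$.

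Choose a sign $\tau=\pm1$ and $\kappa>0$ such that
$$\tau Q(\phi)-2\kappa\int|\phi|$$
takes a positive value on the closed unit ball of $L^\infty(B')$. By Rellich's theorem, $Q$ is weakly sequentially continuous on $L^2(B')$. So the displayed functional attains its maximum on that ball, at some $\phi_1\ne0$.

Compare $\phi_1$ with $(1-t1_S)\phi_1$, for measurable $S$, and let $t\downarrow0$. This gives $\tau\phi_1\Gamma\phi_1\ge\kappa|\phi_1|$ almost everywhere. By continuity, $|\Gamma\phi_1|\ge\kappa$ on $\operatorname{supp}\phi_1$. A sufficiently fine mollification of $\phi_1$ proves the claim.

Choose $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ near the compact set $(\Gamma\phi_*)(D)$. Let $\mathcal D$ be the Fréchet space of smooth functions supported in $D$. There is an open neighbourhood $\mathcal U$ of $(h_*,\phi_*)$ in $Y\times\mathcal D$ on which $\mathcal L_h$ is invertible and $\psi=1$ near $u_{h,\phi}(D)$, where
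$$u_{h,\phi}=\mathcal L_h^{-1}\phi.$$
For $(h,\phi)\in\mathcal U$, the function $u_{h,\phi}$ solves $(S_\infty)$ with the admissible nonlinearity $f=ht+\phi\psi(t)$. The Hessian there is $\mathcal L_h$. So this solution is nondegenerate and has finite Morse index.

**Assume, for a contradiction, that all these solutions persist.**

### 5.3 Uniform solvability

Let $u_\lambda\to u_{h,\phi}$ be the corresponding solutions. On $B_0$, the difference $w=u_\lambda-u_{h,\phi}$ satisfies $|\Delta w|\le C|w|$ with $C$ independent of $\lambda$. Hence the convergence is uniform on $D$. For large $\lambda$ we therefore have $\psi(u_\lambda)=1$ on $D$, and $u_\lambda$ solves the linear equation
$$(H_\lambda-h)u=\phi.\tag{5}$$

Let $\mathcal F_n$ be the set of $(h,\phi)\in Y\times\mathcal D$ such that, for every $\lambda\ge n$, equation (5) has a solution with $\|u\|_E\le n$. Each $\mathcal F_n$ is closed, by weak compactness in $E$, and these sets cover $\mathcal U$.

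By Baire's theorem, there are $n$, $h_0$, $\varepsilon>0$ and a nonempty open set $\mathcal V\subset\mathcal D$ with
$$\{h\in Y:|h-h_0|_\infty\le\varepsilon\}\times\mathcal V\subset\mathcal F_n\cap\mathcal U.\tag{6}$$
Fix a ball $\omega\subset D$. Since $\mathcal V$ spans $\mathcal D$, every $L^2_{\rm loc}$ function orthogonal to $\mathcal V$ vanishes on $\omega$.

### 5.4 Proof of (a)

*There is a spectral gap at every depth $\lambda\ge n$.* Put $L_\lambda=H_\lambda-h_0$ and $I=[-\varepsilon,\varepsilon]$. Fix $z\in I$ and $\phi\in\mathcal V$. Apply (6) to $h=h_0+z\,\xi(\cdot/R)$, where $\xi\in C_c(\mathbb R^N,[0,1])$ equals $1$ near the origin. Taking a weak limit as $R\to\infty$, we obtain a solution of
$$(L_\lambda-z)u=\phi,\qquad|u|_2\le n.$$
Lemma 7, with $e=0$ and $k\to\infty$, gives $1_I(L_\lambda)\phi=0$.

Hence every element of the range of $1_I(L_\lambda)$ vanishes on $\omega$. For $v$ in that range, Lemma 8 applies to $v_j=L_\lambda^jv$ and gives $v=0$. Thus
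$$\sigma(L_\lambda)\cap(-\varepsilon,\varepsilon)=\emptyset\quad\text{for all }\lambda\ge n.\tag{7}$$

*The negative spectral subspace of $L_n$ is finite-dimensional.* By (7), the form operators $L_\lambda:E\to E^*$ are isomorphisms. Define $S:E\to L^2$ by $Su=\sqrt a\,u$. Then $L_{n+t}=L_n+tS^*S$.

The operator $\mathcal B=SL_n^{-1}S^*$ is bounded and self-adjoint on $L^2$. For every $t>0$, the resolvent identity shows that $1+t\mathcal B$ has the inverse $1-tSL_{n+t}^{-1}S^*$. Therefore $\mathcal B\ge0$.

For $u=L_n^{-1}S^*g$ we get $\langle L_nu,u\rangle=(g,\mathcal Bg)_{L^2}\ge0$. The range of $S^*$ is dense in the annihilator of $\ker S=E_\infty$. Hence the form of $L_n$ is nonnegative on
$$E_1=\{u\in E:\langle L_nu,v\rangle=0\text{ for all }v\in E_\infty\}.$$
Since $\mathcal L_{h_0}$ is invertible, $E=E_\infty\oplus E_1$, and the two summands are orthogonal for this form. On $E_\infty$ the form has finite Morse index. So it has finite Morse index on $E$.

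Together with (7) and Weyl's theorem, this gives
$$\inf\sigma_{\rm ess}(H_n)=\inf\sigma_{\rm ess}(L_n)\ge\varepsilon,$$
contradicting $\Sigma\le0$. ∎

### 5.5 Proof of (b)

Now $h_0=0$. Write $L=-\Delta+a_0+na$, and choose $R$ such that $1/a$ is locally bounded on $\{|x|>R\}$.

By Persson's theorem [Pe], $\inf\sigma_{\rm ess}(H_n)$ is the supremum, over all balls, of the infimum of the Rayleigh quotient on test functions supported outside the ball. This number is negative because $\Sigma<0$. So there is $\varphi\in C_c^\infty(\{|x|>R\})$ with $q_n(\varphi)<0$.

For $0<\eta\le1$, let $\mathcal H_\eta=L^2((a+\eta)\,dx)$, with norm $\|\cdot\|_\eta$. The form $q_n$ on $E$ is densely defined, closed and bounded below in $\mathcal H_\eta$. Its self-adjoint operator is $\Theta_\eta=(a+\eta)^{-1}L$.

Both $\|\varphi\|_\eta$ and $\|\Theta_\eta\varphi\|_\eta$ are bounded uniformly in $\eta$. The spectral measure $m_\eta$ of $\varphi$ thus satisfies
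$$\int s\,dm_\eta=q_n(\varphi)<0,\qquad\int s^2\,dm_\eta\le C.$$
Fix $M$ with $C/M\le|q_n(\varphi)|/2$. Put $I=[-M,0]$ and $v_j^\eta=\Theta_\eta^j1_I(\Theta_\eta)\varphi$. Then
$$\int v_0^\eta L\varphi\,dx=\int_Is\,dm_\eta\le\tfrac12q_n(\varphi)<0,\tag{8}$$
and
$$Lv_j^\eta=(a+\eta)v_{j+1}^\eta,\qquad\|v_j^\eta\|_\eta\le CM^j.\tag{9}$$

*Passage to the limit $\eta\to0$.* For $R'>R$ and $w\in H^2_{\rm loc}$,
$$|w|_{L^2(B_{R'})}\le C_{R'}\bigl(|Lw|_{L^2(B_{R'+1})}+|w|_{L^2(B_{R'+1}\setminus B_{R'})}\bigr).$$
If this failed, interior estimates and Rellich's theorem would give a nonzero solution of $Lw=0$ in $B_{R'+1}$ vanishing on the annulus. That contradicts unique continuation.

Since $a$ is bounded away from zero on the annulus, (9) yields $|v_j^\eta|_{L^2(B)}\le C_BM^j$ for every ball $B$, uniformly in $\eta$ and $j$. Along a diagonal sequence $\eta\to0$, each $v_j^\eta$ converges weakly in $L^2_{\rm loc}$ to some $v_j$. The limits satisfy the same bounds and
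$$Lv_j=av_{j+1}.$$
By (8), $v_0\ne0$.

*The limits vanish on $\omega$.* Let $\phi\in\mathcal V$ and $g_\eta=\phi/(a+\eta)$. For $z\in I$, apply (6) with $\lambda=n-z$. This gives $u$ with $Lu-zau=\phi$ and $\|u\|_\eta\le\|u\|_E\le n$. Hence $u\in D(\Theta_\eta)$ and
$$\|(\Theta_\eta-z)u-g_\eta\|_\eta=\Bigl\|\frac{z\eta u}{a+\eta}\Bigr\|_\eta\le Mn\sqrt\eta.$$
Apply Lemma 7, letting first $\eta\to0$ and then $k\to\infty$. We obtain $\|1_I(\Theta_\eta)g_\eta\|_\eta\to0$. Therefore
$$\int v_j^\eta\phi\,dx=\bigl(v_j^\eta,1_I(\Theta_\eta)g_\eta\bigr)_\eta\to0.$$
So every $v_j$ is orthogonal to $\mathcal V$ and vanishes on $\omega$. Lemma 8 gives $v_0=0$, a contradiction. ∎

## References

- [BP] T. Bartsch, M. Parnet, *Nonlinear Schrödinger equations near an infinite well potential*, arXiv:1205.1345; Calc. Var. PDE 51 (2014).
- [BPW] T. Bartsch, A. Pankov, Z.-Q. Wang, *Nonlinear Schrödinger equations with steep potential well*, Commun. Contemp. Math. 3 (2001).
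- [BW] T. Bartsch, Z.-Q. Wang, *Existence and multiplicity results for some superlinear elliptic problems on* $\mathbb R^N$, Comm. PDE 20 (1995).
- [BL] H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983).
- [Br] F. E. Browder, *Fixed point theory and nonlinear problems*, Bull. Amer. Math. Soc. 9 (1983).
- [Ch] K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems*, Birkhäuser, 1993.
- [CG] K.-C. Chang, N. Ghoussoub, *The Conley index and the critical groups via an extension of Gromoll–Meyer theory*, Topol. Methods Nonlinear Anal. 7 (1996).
- [CD] S. Cingolani, M. Degiovanni, *On the Poincaré–Hopf theorem for functionals defined on Banach spaces*, Adv. Nonlinear Stud. 9 (2009), 679–699.
- [ClD] M. Clapp, Y. Ding, *Positive solutions of a Schrödinger equation with critical nonlinearity*, Z. Angew. Math. Phys. 55 (2004).
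- [DH] P. Deift, R. Hempel, *On the existence of eigenvalues of the Schrödinger operator* $H-\lambda W$ *in a gap of* $\sigma(H)$, Comm. Math. Phys. 103 (1986).
- [DT] Y. Ding, K. Tanaka, *Multiplicity of positive solutions of a nonlinear Schrödinger equation*, Manuscripta Math. 112 (2003).
- [Hö] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.
- [Na] S. B. Nadler, *Continuum Theory: An Introduction*, Marcel Dekker, 1992.
- [Pe] A. Persson, *Bounds for the discrete part of the spectrum of a semi-bounded Schrödinger operator*, Math. Scand. 8 (1960).
- [ST] Y. Sato, K. Tanaka, *Sign-changing multi-bump solutions for nonlinear Schrödinger equations with steep potential wells*, Trans. Amer. Math. Soc. 361 (2009).
- [SS] L. Shen, M. Squassina, *Planar Schrödinger–Poisson system with steep potential well: supercritical exponential case*, arXiv:2401.10663.
- [SZ] C. A. Stuart, H.-S. Zhou, *Global branch of solutions for non-linear Schrödinger equations with deepening potential well*, Proc. London Math. Soc. 92 (2006), 655–681.
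- [TZ] H. Tang, Z. Zhu, *Multi-bump solutions for the critical Choquard equation with deepening potential well and logarithmic nonlinearity*, arXiv:2612.01238.
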